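\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\cE}{{\cal E}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cO}{{\cal O}}
\newcommand{\qc}{q_T^{\rm cut}}
\newcommand{\ve}{\varepsilon}

\title{A local form of $q_T$ subtraction for colour singlet production through N$^3$LO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We present a local form of $q_T$ subtraction for the hadronic production of colour singlet
final states, valid through N$^3$LO in QCD.
The counterterm is the product of two collinear functions and an inverse soft function,
taken before any integration over the radiated partons.
Starting from the standard soft and collinear factorization of amplitudes, we show that it
cancels, point by point, every singularity in which all the partons are unresolved,
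and that its integral is exactly the known below-cut term of $q_T$ slicing.
The sum of all power corrections is then given by an absolutely convergent integral, which needs
only the sector subtractions of a one-jet calculation at the previous order.
The cross section has no slicing error for any value of the cut, even in the presence of
fiducial cuts and isolated photons.
Our results are analytic and have not been implemented numerically.}

\begin{document}
\setcounter{tocdepth}{2}
\maketitle

\section{Introduction}

Measurements of vector boson and Higgs boson production at the LHC call for QCD predictions at NNLO
and, increasingly, at N$^3$LO. Many of these predictions come from slicing
methods~\cite{Catani:2007vq,Boughezal:2015dva,Gaunt:2015pea}, which turn a calculation of a process
with one jet into a calculation, one order higher, of the process without the jet.
Their drawback is that the region below the slicing cut is described only at leading power.
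The neglected power corrections force the cut to be small, and a small cut produces large logarithms
that must cancel numerically.

Campbell, Ellis and Seth~\cite{CES} compared slicing in the transverse momentum $q_T$ with slicing in
the zero-jettiness ${\cal T}_0$ for fourteen colour singlet processes at NNLO. At equal computing cost
they found smaller power corrections with $q_T$, except for the processes with isolated photons.
Table~\ref{tab:status} shows which parts of the power corrections can at present be restored.

\begin{table}[b]
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Part of the power corrections & Variable & Order & Refs. \\
\hline
First powers, Drell-Yan and Higgs & $q_T$ & NLO & \cite{Ebert:2018gsn,Cieri:2019tfv}\\
First power, $q\bar q\to$ any colour singlet & ${\cal T}_0$ & NLO & \cite{Agarwal}\\
Leading logarithm, Drell-Yan and Higgs & ${\cal T}_0$ & N$^3$LO & \cite{Moult:2016fqy,Boughezal:2016zws,Vita}\\
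Terms induced by fiducial cuts & both & any & \cite{EbertTackmann,Buonocore:2021tke,Camarda:2021jsw,Vita}\\
Some terms induced by photon isolation & both & NNLO & \cite{CNV}\\
\hline
All terms & $q_T$ & N$^3$LO & this paper\\
\hline
\end{tabular}
\end{center}
\caption{Treatments of the power corrections to slicing in colour singlet production.}
\label{tab:status}
\end{table}

At NNLO the problem can be avoided by using a local subtraction
scheme~\cite{antenna,Czakon:2010td,nested,NNLOCAL}. At N$^3$LO the projection-to-Born
method~\cite{P2B} does the same, but only if the cross section integrated over the radiation is
already known, as it is for Higgs production~\cite{Chen:2021isd}. Other colour singlet processes rely
on slicing. The N$^3$LO diphoton calculation of Ref.~\cite{diphoton} shows what this entails.
It uses a cut of $3.2\times10^{-4}$ times the diphoton mass, takes more than eight million CPU hours,
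and assigns $\pm0.6$~pb of a 31.2~pb cross section to power corrections. Its authors point out that no
subtraction scheme was able to treat the process, and that the method of Ref.~\cite{CNV} does not appear
to extend to this order.

In this paper we remove the slicing error through N$^3$LO. We construct a function of the parton momenta
that reproduces the matrix elements whenever all the partons are soft or collinear to the beams, and whose
integral is the below-cut term already used in $q_T$ slicing. No new analytic integral is needed, nor any
knowledge of the inclusive cross section.

Several of the ideas come from earlier work. Dividing collinear factors by soft ones to avoid double
counting is the basis of the subtraction formalism of Collins~\cite{CollinsHautmann,CollinsBook} and of
the zero-bin subtraction of Ref.~\cite{zerobin}. Magnea et al.~\cite{Magnea} proposed to build local
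counterterms at any order from radiative jet and soft functions. Anastasiou, Karlen, Ma and
Sterman~\cite{AKMS} use single Higgs production as a local counterterm for general electroweak final
states, at NLO and for the real-virtual part of NNLO. The relation between slicing and local subtraction
is also discussed in Refs.~\cite{Gaunt:2015pea,Herzog,EbertTackmann,He}. What we add is a counterterm,
defined on the exact hadronic phase space, whose integral is known at N$^3$LO, together with a
demonstration that the subtracted integral converges.

\section{Local $q_T$ subtraction}
\label{sec:method}

We consider a colour singlet system $F$ of mass $Q$ and rapidity $Y$, produced at hadronic
centre-of-mass energy $\sqrt s$. For any value of the cut the cross section can be written as,
\begin{equation}
\label{eq:slicing}
\sigma=\sigma^{\rm sub}(\qc)+\sigma(q_T>\qc)+\Delta\sigma(\qc)\,.
\end{equation}
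The first term is the fixed-order expansion of the small-$q_T$ factorization
formula~\cite{CSS,Becher:2010tm}, integrated up to the cut. The second is a cross section for $F+$jet.
The third, $\Delta\sigma=\sigma(q_T<\qc)-\sigma^{\rm sub}(\qc)$, is dropped in a slicing calculation
and is the quantity we shall obtain.

We make the following restrictions.
\begin{itemize}
\item Through NNLO the system $F$ is arbitrary. At N$^3$LO the lowest-order process is either
quark-antiquark annihilation or $gg\to H$. This covers all the processes of Ref.~\cite{CES}.
\item The cuts are infrared safe, require $Q>Q_{\rm min}$ and keep the Born amplitudes away from their
singular points. Photons are isolated with a smooth cone~\cite{Frixione} of radius $R$, energy fraction
$\epsilon_\gamma$ and exponent $n$.
\item The partons are massless. Their densities are smooth for $0<x<1$ and vanish as a power at $x=1$.
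\end{itemize}
The derivation also uses two standard properties of QCD amplitudes, which we state in
sections~\ref{sec:gap} and~\ref{sec:sectors} and take from the literature.
We work in $d=4-2\ve$ dimensions with bare parton densities.

\subsection{Phase space}

Let $\Phi_B$ stand for $Q$, $Y$ and the momenta of the constituents of $F$ in the Collins-Soper frame, and let
$x_{a,b}=Qe^{\pm Y}/\sqrt s$. We describe a final-state parton by its transverse momentum and by its rapidity
$y$ relative to $F$, and write $k^\pm=k_Te^{\pm y}$.
The event is fixed by $\Phi_B$ and the set of partons $K=\{k_1,\dots,k_m\}$, since
\begin{equation}
\vec q_T=-\sum_{k\in K}\vec k_T\,,\qquad
p_a^+=M_T+\sum_{k\in K}k^+\,,\qquad p_b^-=M_T+\sum_{k\in K}k^-\,,
\end{equation}
where $M_T^2=Q^2+q_T^2$. The incoming momentum fractions are $\xi_a=x_ap_a^+/Q$ and $\xi_b=x_bp_b^-/Q$.

The integrals over $\xi_a$, $\xi_b$ and $\vec q_T$ remove the momentum conserving delta function, and leave
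a product of unconstrained one-particle phase spaces,
\begin{equation}
\label{eq:ps}
\sigma=\int d\Phi_B\,\langle\cE\rangle\,,\qquad
\langle X\rangle\equiv\sum_{m\ge0}\frac{1}{m!}\int\prod_{l=1}^m[dk_l]\,X(K)\,,\qquad
[dk]=\frac{dy\,d^{d-2}k_T}{2(2\pi)^{d-1}}\,.
\end{equation}
Each $[dk]$ includes a sum over parton species. The Born measure is
$d\Phi_B=dQ^2\,dY\,d\Phi_F/(2sQ^2)$, with $d\Phi_F$ the decay phase space of $F$. The exact integrand is,
\begin{equation}
\cE(K)=\frac{Q^2}{p_a^+p_b^-}\sum_{c,c'}f_c(\xi_a)f_{c'}(\xi_b)\,|M_{cc'}(K)|^2\,\cO(\Phi_B,K)\,,
\end{equation}
where $\cO$ contains the cuts and the matrix element includes its loop corrections.
The kinematic limits enter only through $f(\xi)=0$ for $\xi\ge1$.

From now on $\cE$ is understood to be averaged over the reflection of all the partons in a fixed plane
containing the beams, at fixed $\Phi_B$. This changes neither the cross section nor the distribution
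in $q_T$. It matters only at N$^3$LO, for the reason given in Appendix~\ref{app:glauber}.

\subsection{Collinear and soft functions}

Let $i$ and $j$ be the partons that annihilate to produce $F$. The collinear function for beam $a$ is,
\begin{equation}
\label{eq:Pa}
\cP_a(K)=z_a\sum_cf_c(x_a/z_a)\,|{\rm Sp}_{c\to i}(K)|^2\,,\qquad z_a=\frac{Q}{Q+\sum_{k\in K}k^+}\,.
\end{equation}
Here $|{\rm Sp}_{c\to i}|^2$ is the squared splitting amplitude for an unpolarized parton $c$, with plus
momentum $Q/z_a$, to radiate $K$ and become $i$. The opposite beam is represented by an incoming light-like
Wilson line. The function $\cP_b$ is defined in the same way using $j$, $x_b$ and $k^-$. When $i$ and $j$ are
gluons these functions carry spin indices, which we suppress.

The soft function $\cS(K)$ is the squared current for the emission of $K$ from two incoming Wilson lines in
the colour representation of $i$ and $j$. All three functions include loop corrections. For the empty set
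the loops are scaleless, so that
\begin{equation}
\cP_a(\emptyset)=f_i(x_a)\,,\qquad \cP_b(\emptyset)=f_j(x_b)\,,\qquad\cS(\emptyset)=1\,.
\end{equation}
We shall evaluate these functions for arbitrary momenta, whether or not they are soft or collinear.

\subsection{The counterterm}

For two functions of a set of partons we define a product by sharing out the partons in all possible ways,
\begin{equation}
\label{eq:star}
(X*X')(K)=\sum_{L\subseteq K}X(L)\,X'(K\setminus L)\,.
\end{equation}
The product is commutative and associative. Its unit $\mathbf 1$ equals one on the empty set and zero on any
other. Because $\cS(\emptyset)=1$, the soft function has the inverse
\begin{equation}
\label{eq:inverse}
\cS^{-1}=\sum_{r\ge0}(\mathbf 1-\cS)^{*r}\,,
\end{equation}
and for $m$ partons the sum stops at $r=m$. Our counterterm is,
\begin{equation}
\label{eq:ct}
\cC=\cO(\Phi_B)\sum_{i,j}H_{ij}(\Phi_B)\;\cP_a*\cP_b*\cS^{-1}\,.
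\end{equation}
The cuts are applied to the Born configuration, and $H_{ij}=|M_{ij}(\emptyset)|^2$ contains the virtual
corrections with their infrared poles. It follows that $\cC(\emptyset)=\cE(\emptyset)$.

Our main result has two parts. The first is that, with no rapidity regulator and no power corrections,
\begin{equation}
\label{eq:integrated}
\int d\Phi_B\,\big\langle\cC\;\theta(\qc-q_T)\big\rangle=\sigma^{\rm sub}(\qc)\,.
\end{equation}
The term neglected in slicing is therefore,
\begin{equation}
\label{eq:main}
\Delta\sigma(\qc)=\int d\Phi_B\sum_{m\ge1}\frac1{m!}\int\prod_{l=1}^m[dk_l]\,
\big[\cE(K)-\cC(K)\big]\,\theta(\qc-q_T)\,.
\end{equation}
The second is that Eq.~(\ref{eq:main}) needs subtractions only in limits where at least one parton remains
resolved. Once these are made, as described in section~\ref{sec:sectors}, the integral converges absolutely
over the whole phase space. Both statements are derived in section~\ref{sec:derivation}.

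\subsection{Factorization across a rapidity gap}
\label{sec:gap}

For the rest of this section and the next we measure parton momenta in units of $Q$.
Suppose that $K$ is divided into a forward set $A$ and a backward set $B$, either of which may be empty,
and that every rapidity in $A$ exceeds every rapidity in $B$ by at least $\ln(1/\delta)$, with $\delta<1$.
The first property we need is,
\begin{align}
\cE(A\cup B)&\simeq\cO\sum_{i,j}H_{ij}\,\cP_a(A)\,\cP_b(B)
 &&\text{if $k^-\le\delta$ in $A$, $k^+\le\delta$ in $B$, all $k_T\le\delta$}\,,\label{eq:gapE}\\
\cP_a(A\cup B)&\simeq\cP_a(A)\,\cS(B)&&\text{if $k^+\le\delta$ in $B$}\,,\label{eq:gapa}\\
\cP_b(A\cup B)&\simeq\cS(A)\,\cP_b(B)&&\text{if $k^-\le\delta$ in $A$}\,,\label{eq:gapb}\\
\cS(A\cup B)&\simeq\cS(A)\,\cS(B)\,.&&\label{eq:gapS}
\end{align}
The symbol $\simeq$ means that the modulus of the difference, integrated over the accepted range of
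$\Phi_B$, is at most a constant times $\delta^\nu\,\cW(K)$. Here and below $\nu$ is a positive exponent whose
value may change from one formula to the next. The envelope $\cW$ is a function that bounds $\cE$ and the
products of collinear and soft functions, and whose soft and collinear divergences are at most
logarithmic~\cite{Sterman}. The relations hold order by order in $\ve$. They are uniform when further partons
become soft or collinear, so they also apply to the coefficients of those singularities.

These relations are the usual collinear factorization, written in a boost invariant way. A longitudinal boost
that centres the gap on $y=0$ places $A$ within an angle of order $\delta^{1/2}$ of one beam, and $B$ equally
close to the other. The conditions on $k^\pm$ say that neither set takes momentum from the opposite beam.
Eqs.~(\ref{eq:gapa})--(\ref{eq:gapS}) are the limits of Eq.~(\ref{eq:gapE}) in which one or both sets are soft.

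Through NNLO the relations are contained in the explicit results of
Refs.~\cite{CampbellGlover,CataniGrazzini99,Bern:1999ry,CataniGrazzini00}. In general they follow from
hard-soft-collinear factorization~\cite{FeigeSchwartz}, which at leading power can be spoiled only by
Glauber exchange~\cite{RothsteinStewart}. Such an exchange does occur in the N$^3$LO amplitudes, and we show in
Appendix~\ref{app:glauber} that it drops out of $\cE$.

The integration over $\Phi_B$ in the definition of $\simeq$ allows for sharp cuts. Recoil moves the
constituents of $F$ by $O(\delta)$, so it changes the outcome of a fiducial cut on a fraction $O(\delta)$ of the
Born phase space. Partons with $k_T\le\delta$ can violate isolation only if they lie within a solid angle
$O(\delta^{1/n})$ around a photon. The quark-photon collinear pole integrates to a logarithm, which is cut off
by the isolation and multiplied by one power of the quark transverse momentum. All three effects are
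$O(\delta^\nu)$.

\subsection{Singularities with a resolved parton}
\label{sec:sectors}

We denote the largest transverse momentum and the largest light-cone momentum in the event by,
\begin{equation}
\kappa=\max_{k\in K}k_T\,,\qquad\omega=\max_{k\in K}\max(k^+,k^-)\,.
\end{equation}
At fixed $\kappa\neq0$ at most $m-1$ partons can be unresolved, which means one at NNLO and two at N$^3$LO.
These are the singularities of an $F+$jet calculation, and we treat them by residue subtraction.

The phase space is divided into the sectors of Ref.~\cite{FKS} for one unresolved parton, or of
Refs.~\cite{Czakon:2010td,CzakonHeymes} for two. In each sector the integrand is a finite sum of terms
\begin{equation}
\label{eq:sector}
du\,\prod_r\frac{dx_r}{x_r^{1+a_r\ve}}\;G(x,u)\,,
\end{equation}
where the $x_r\in[0,1]$ are energy and angle variables, $u$ denotes the other variables, and $G$ is regular at
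$x_r=0$. The subtracted integrand is obtained by inserting
\begin{equation}
\label{eq:plus}
\frac1{x^{1+a\ve}}=-\frac{\delta(x)}{a\ve}+\sum_{l\ge0}\frac{(-a\ve)^l}{l!}\left[\frac{\ln^lx}{x}\right]_+\,.
\end{equation}
Since Eq.~(\ref{eq:ps}) is a product, setting $x_r=0$ simply removes or aligns partons at fixed $\Phi_B$.

This procedure is linear, and it applies to $\cC$ as well as to $\cE$. The denominators of $\cC$ are invariant
masses of subsets of $K$, sums of $k^+$ or of $k^-$, and the propagators of the incoming lines. For a subset $L$
assigned to $\cP_a$, with total momentum $k_L$, such a propagator has the denominator
\begin{equation}
\label{eq:prop}
-(p_a-k_L)^2=(p_a^+-k_L^+)\,k_L^-+k_{L,T}^2\,,\qquad p_a^+-k_L^+\ge Q\,.
\end{equation}
Those denominators that can vanish at $\kappa\ne0$ are the ones that occur in the soft and collinear limits of
the $F+$jet matrix elements, so the same sectors resolve them. The values of $G$ at $x_r=0$ follow from the
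ordinary soft and collinear limits of each factor in Eq.~(\ref{eq:ct}).

The second property we need is the convergence of this subtraction, in a quantitative form.
Consider the region $\lambda<\kappa<1/\lambda$, $\omega<1/\lambda$, and a technical cut $t$.
There is a finite $N$ for which,
\begin{itemize}
\item[(i)] the envelope $\cW$, and each of its residues at $x_r=0$, has an integral of order $\ln^N(1/\lambda t)$
over the region in which all the remaining $x_r$ exceed $t$;
\item[(ii)] the modulus of the subtracted integrand has an integral of order $t^\nu\lambda^{-N}$ over the region
in which some $x_r$ is less than $t$.
\end{itemize}
Statement (i) is logarithmic power counting. Statement (ii) expresses the regularity of $G$. The coefficients
of its expansion about $x_r=0$ are, up to logarithms, algebraic functions of the resolved momenta, and so they
grow no faster than a power of $1/\lambda$. Note that (ii) allows the subtraction to deteriorate by any fixed
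power as the jet becomes unresolved.

\section{Convergence and integration of the counterterm}
\label{sec:derivation}

\subsection{Cancellation point by point}

We first show that, everywhere in the phase space,
\begin{equation}
\label{eq:bound}
\int d\Phi_B\,|\cE(K)-\cC(K)|\le{\rm const}\times\rho^{\,\nu}\,\cW(K)\,,\qquad
\rho=\min\left\{1,\frac{\kappa^2}{1+\omega}\right\}.
\end{equation}
The reason is that a few partons cannot fill a long interval of rapidity. A gap is always present, and
there is no need to enumerate the unresolved limits.

Define $\hat\cP_b=\cP_b*\cS^{-1}$, and take sets $A$ and $B$ separated by a gap, with $k^-\le\delta$ in $A$.
Subsets of $A$ and $B$ are separated by the same gap, and a sum over the subsets of $A\cup B$ is a double sum
over the subsets of $A$ and of $B$. Eqs.~(\ref{eq:inverse}) and~(\ref{eq:gapS}) therefore give
$\cS^{-1}(A\cup B)\simeq\cS^{-1}(A)\,\cS^{-1}(B)$. Combining this with Eq.~(\ref{eq:gapb}) we find,
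\begin{equation}
\label{eq:hat}
\hat\cP_b(A\cup B)\simeq(\cS*\cS^{-1})(A)\;\hat\cP_b(B)=\mathbf 1(A)\,\hat\cP_b(B)\,.
\end{equation}
Thus $\hat\cP_b$ is power suppressed as soon as it contains a parton from $A$.

Let $\omega_0=s/Q_{\rm min}^2$, which is an upper bound on $1/x_a$ and $1/x_b$. There are two cases.

\paragraph{The region $\omega\le\omega_0$.}
If $\kappa\ge1$ then $\rho$ is bounded from below and Eq.~(\ref{eq:bound}) holds by the definition of $\cW$.
Otherwise let $\Lambda=\ln(1/\kappa)$. The interval $|y|\le\Lambda/2$ contains at most $m$ partons, so it has an
empty subinterval of length $\Lambda/(m+1)$. Let $A$ and $B$ be the partons above and below it.

Every parton in $A$ has $y\ge-\Lambda/2$ and hence $k^-\le\kappa^{1/2}$. In the same way $k^+\le\kappa^{1/2}$ in $B$.
All the conditions of section~\ref{sec:gap} are met with $\delta=\kappa^{1/(m+1)}$. Using first
Eq.~(\ref{eq:hat}) and then Eq.~(\ref{eq:gapa}),
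\begin{align}
(\cP_a*\hat\cP_b)(A\cup B)&\simeq\sum_{L\subseteq B}\cP_a(A\cup L)\,\hat\cP_b(B\setminus L)\nonumber\\
&\simeq\cP_a(A)\,(\cS*\hat\cP_b)(B)=\cP_a(A)\,\cP_b(B)\,.
\end{align}
Comparison with Eq.~(\ref{eq:gapE}) gives $\cC\simeq\cE$, which is Eq.~(\ref{eq:bound}) in this region.

\paragraph{The region $\omega>\omega_0$.}
By symmetry we may assume that some parton $l$ has $k_l^+=\omega$. It carries more momentum than hadron $a$.
Hence $\cE$ vanishes, and so does $\cP_a$ on any set that contains $l$. The only terms of $\cP_a*\hat\cP_b$
that survive are those in which $l$ is assigned to $\hat\cP_b$.

If $\omega\le\kappa^2$ then $\rho\ge1/2$ and there is nothing to show. Otherwise let $\Lambda=\ln(\omega/\kappa^2)$.
The rapidity of $l$ is at least $\ln(\omega/\kappa)=\ln\kappa+\Lambda$. The interval
\begin{equation}
\ln\kappa+\Lambda/2<y<\ln\kappa+\Lambda
\end{equation}
therefore contains at most $m-1$ partons, and has an empty subinterval of length $\Lambda/(2m)$. The partons above
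this gap include $l$, and all have $k^-\le e^{-\Lambda/2}$. Eq.~(\ref{eq:hat}) now gives $\cC\simeq0$ with
$\delta=(\kappa^2/\omega)^{1/(2m)}$. This completes the derivation of Eq.~(\ref{eq:bound}).

\subsection{Convergence of the subtracted integral}
\label{sec:convergence}

We multiply $\cE-\cC$ by a smooth partition of unity whose cells are $\kappa\sim2^{J}$ and $1+\omega\sim2^{J'}$,
for integer $J$ and $J'\ge0$. The cell functions are included in $G$, so in each subtraction term they are
evaluated at the momenta of that term. By linearity it is enough to bound each cell and to sum the bounds.
For a given cell we choose,
\begin{equation}
\lambda\sim\min\{2^{-|J|},2^{-J'}\}\,,\qquad t=\lambda^{(N+1)/\nu}\,,
\end{equation}
with $N$ and $\nu$ as in statement (ii).

By (ii), the region in which some $x_r<t$ contributes $O(\lambda)$. In the remaining region we make no use of
cancellations between subtraction terms, and bound each of them separately. Each is $\cE-\cC$ or one of its
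residues, multiplied by factors $\ln^lx_r/x_r$ for the variables that have been set to zero.
By Eq.~(\ref{eq:bound}) and statement (i) it contributes $O(\rho^{\,\nu}\ln^{N'}(1/\lambda))$ for some $N'$,
because $\ln t$ is a fixed multiple of $\ln\lambda$.

There is a further suppression at large $\kappa$, where only the counterterm is present. If $q_T<\qc\ll\kappa$,
at least two separated groups of partons carry transverse momenta of order $\kappa$, and the transverse momentum
of one of them is confined to a disc of radius $\qc$. None of the denominators of $\cC$ vanishes as a result of
this balance, as can be seen from Eq.~(\ref{eq:prop}). The restriction therefore supplies a factor
$O(\kappa^{-2})$.

The integral of the modulus of the subtracted integrand is thus at most a constant times,
\begin{equation}
\label{eq:sum}
\sum_{J=-\infty}^\infty\;\sum_{J'=0}^\infty\Big[\min\{2^{-|J|},2^{-J'}\}
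+(1+|J|+J')^{N'}\min\{1,4^{-J}\}\,\min\{1,2^{2J-J'}\}^{\nu}\Big]\,.
\end{equation}
The first term is summable. For $J\le0$ the second falls geometrically in both indices. For $J>0$ its sum over
$J'$ is bounded by a polynomial in $J$ times $4^{-J}$. The series converges, and so each coefficient in the
$\ve$ expansion of Eq.~(\ref{eq:main}) is an absolutely convergent integral.

For small $|\ve|$ the same geometric factors dominate the powers $\lambda^{-O(|\ve|)}$, which justifies expanding
under the integral. The poles integrate to zero, since $\sigma(q_T<\qc)$ and $\sigma^{\rm sub}$ are both finite.

\subsection{Integrated counterterm}

It remains to derive Eq.~(\ref{eq:integrated}). We introduce the weight,
\begin{equation}
w(K)=\prod_{k\in K}\exp\big(i\,\vec b\cdot\vec k_T-\tau k^0\big)\,,\qquad\tau>0\,.
\end{equation}
Both the weight and the measure in Eq.~(\ref{eq:ps}) are products over partons. A set of $m$ partons has
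$m!/(r!\,(m-r)!)$ subsets of size $r$, so Eq.~(\ref{eq:star}) gives
$\langle(X*X')\,w\rangle=\langle Xw\rangle\langle X'w\rangle$. In particular
$\langle\cS^{-1}w\rangle=1/\langle\cS w\rangle$, and
\begin{equation}
\label{eq:bspace}
\langle\cC\,w\rangle=\cO\sum_{i,j}H_{ij}\;\frac{\langle\cP_aw\rangle}{\langle\cS w\rangle}\;
\frac{\langle\cP_bw\rangle}{\langle\cS w\rangle}\;\langle\cS w\rangle\,.
\end{equation}

As $\tau\to0$ the last three factors are, by definition, the two bare beam functions and the bare soft function
in impact parameter space with the exponential rapidity regulator~\cite{LiNeillZhu,Luo:2019hmp}. With this
regulator the zero-bin of each beam function equals the soft function. The right-hand side of
Eq.~(\ref{eq:bspace}) thus tends to the small-$q_T$ factorization formula. The product does not depend on the
choice of regulator, and agrees with the form of Refs.~\cite{Becher:2010tm,Gehrmann:2014yya} that is used in
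Ref.~\cite{CES}.

We now integrate Eq.~(\ref{eq:bspace}) over $\vec b$ against the Fourier transform of $\theta(\qc-q_T)$. On the
left-hand side the soft and collinear singularities are regulated by a small negative $\ve$. The region of large
$\omega$ is damped by Eq.~(\ref{eq:bound}), since $\cE=0$ there. The region of large $\kappa$ is damped by the
factor $\kappa^{-2}$ found above. By dominated convergence we may set $\tau=0$ in the integrand, which gives
Eq.~(\ref{eq:integrated}). The three functions in Eq.~(\ref{eq:ct}) have rapidity divergences when integrated
separately, but these cancel in $\cC$ before integration.

\section{Explicit results}

\subsection{NLO}

At NLO every step can be checked by hand. In four dimensions, for a quark-initiated process,
\begin{equation}
\cP_a(k)=\frac{2g^2}{k_T^2}\,(1-z_a)\sum_cP_{ic}(z_a)f_c(x_a/z_a)\,,\qquad\cS(k)=\frac{4g^2C_F}{k_T^2}\,,
\end{equation}
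where $P_{ic}$ is the splitting function, $z_a=Q/(Q+k^+)$ and $z_b=Q/(Q+k^-)$. The soft function vanishes
if the emitted parton is a quark.

\subsubsection{Inclusive production}

Consider $q\bar q\to Vg$, and let $D(z_a,z_b)=(z_a^2+z_b^2)\,f_i(x_a/z_a)f_j(x_b/z_b)$. The exact integrand and the
counterterm are,
\begin{align}
\cE(k)&=H\,\frac{2g^2C_F}{k_T^2}\left[\Big(\frac{M_T}{p_a^+}\Big)^2+\Big(\frac{M_T}{p_b^-}\Big)^2\right]
f_i(\xi_a)f_j(\xi_b)\,,\label{eq:DYE}\\
\cC(k)&=H\,\frac{2g^2C_F}{k_T^2}\,\big[D(z_a,1)+D(1,z_b)-D(1,1)\big]\,.\label{eq:DYC}
\end{align}
If $M_T$ is replaced by $Q$, which changes the result at order $k_T^2/Q^2$, the difference is proportional to
$D(z_a,z_b)-D(z_a,1)-D(1,z_b)+D(1,1)$. For parton densities with bounded derivatives this is of order
$(1-z_a)(1-z_b)=z_az_bk_T^2/Q^2$, in agreement with Eq.~(\ref{eq:bound}) for $\nu=1$.

To integrate Eq.~(\ref{eq:DYC}) we restrict the rapidity to $|y|<y_0$ and use $|dy|=dz/[z(1-z)]$. The endpoint of each
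collinear term gives $2C_F[y_0+\ln(Q/k_T)]$ and the soft term gives $-4C_Fy_0$, so that $y_0$ cancels. For
$y_0\to\infty$ we obtain,
\begin{equation}
\frac{d\langle\cC\rangle}{dq_T^2}=H\,\frac{\alpha_s}{2\pi q_T^2}
\left[C_F\Big(2\ln\frac{Q^2}{q_T^2}-3\Big)f_if_j+(P_{qq}\otimes f_i)f_j+f_i(P_{qq}\otimes f_j)\right].
\end{equation}
This is the familiar singular spectrum, and it holds exactly for every $q_T>0$.

The leading logarithm of the power correction comes from the term of Eq.~(\ref{eq:DYE}) proportional to
$k^+k^-=k_T^2$. This term is flat over a rapidity range of length $\ln(Q^2/q_T^2)$. With $f'=x\,df/dx$ it gives,
\begin{equation}
\frac{d\langle\cE-\cC\rangle}{dq_T^2}=H\,\frac{\alpha_sC_F}{2\pi Q^2}\,
\big[2f_i'f_j'-f_i'f_j-f_if_j'\big]\ln\frac{Q^2}{q_T^2}+\dots\,,
\end{equation}
which reproduces the known logarithm of Ref.~\cite{Ebert:2018gsn}.

\subsubsection{Diphoton production}

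When $F$ contains a photon, the emission of a soft quark produces a correction linear in
$\qc$~\cite{BecherNeumann,CNV}. In Appendix~\ref{app:photon} we extract this term from Eq.~(\ref{eq:main}) for
$qg\to\gamma\gamma q$. Leaving aside the effect of recoil on the fiducial cuts, and higher powers of the cut,
\begin{align}
\label{eq:linear}
\Delta\sigma_{qg}&=\int d\sigma_B^{qg}\;\frac{\alpha_sT_R}{2\pi}\,\frac{\qc}{p_T}\,\frac{(\beta+3)L_\gamma-4}{\beta}\,,\\
L_\gamma&=\ln\frac{8}{1-\cos R}+\frac1n\Big(1+\ln\frac{\epsilon_\gamma p_T}{\qc}\Big)\,.\nonumber
\end{align}
Here $p_T$ is the photon transverse momentum, $\beta=\hat t/\hat u+\hat u/\hat t$, and $d\sigma_B^{qg}$ is the Born
cross section with the antiquark density replaced by the gluon density.

The coefficient receives contributions from quarks at all angles, so it cannot be recovered from the interior of
the isolation cones alone. A linear term of this kind accounts for the loss of the parametric advantage of $q_T$
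slicing in the photon processes of Ref.~\cite{CES}. In Eq.~(\ref{eq:main}) this term and its higher-order
corrections are included without special treatment.

\subsection{NNLO}

We abbreviate $\cP_a(k_1)$ to $a_1$, $\cP_a(k_1,k_2)$ to $a_{12}$, and similarly for $\cP_b$ and $\cS$. A factor
$f_i(x_a)$ is understood in each term without an $a$, and a factor $f_j(x_b)$ in each term without a $b$.
Omitting the common factor $\cO H_{ij}$, the counterterms for one and two partons are,
\begin{align}
\cC_1={}&a_1+b_1-\cS_1\,,\label{eq:C1}\\
\cC_{12}={}&a_{12}+b_{12}-\cS_{12}+a_1b_2+b_1a_2\nonumber\\
&-(a_1+b_1-\cS_1)\,\cS_2-\cS_1\,(a_2+b_2-\cS_2)\,.\label{eq:C2}
\end{align}
The real-virtual counterterm is Eq.~(\ref{eq:C1}) with one loop either in $H$ or in the collinear and soft
functions~\cite{Bern:1999ry,CataniGrazzini00}. The double-real counterterm is Eq.~(\ref{eq:C2}) with the
tree-level functions of Refs.~\cite{CampbellGlover,CataniGrazzini99}.

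The general argument is easily followed in Eq.~(\ref{eq:C2}). If both partons lie above the gap, each $b$ may be
replaced by $\cS$ and only $a_{12}$ survives. If parton 1 lies above the gap and parton 2 below it, then
\begin{equation}
a_{12}\to a_1\cS_2\,,\quad b_{12}\to\cS_1b_2\,,\quad\cS_{12}\to\cS_1\cS_2\,,\quad b_1\to\cS_1\,,\quad a_2\to\cS_2\,,
\end{equation}
and only $a_1b_2$ survives. The approach to the limit is illustrated by two gluons that are strongly ordered in
energy, for which
\begin{equation}
\cS_{12}=\cS_1\cS_2\left[1+\frac{C_A}{2C_F}\,\frac{\cos\phi_{12}}{\cosh y_{12}-\cos\phi_{12}}\right].
\end{equation}
The correlation falls exponentially with the separation in rapidity, as Eq.~(\ref{eq:gapS}) requires.

\subsection{N$^3$LO}

At N$^3$LO we need Eq.~(\ref{eq:C1}) at two loops, Eq.~(\ref{eq:C2}) at one loop, and the tree-level counterterm
for three partons. The last of these follows from Eq.~(\ref{eq:ct}) with,
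\begin{align}
\cS^{-1}_1&=-\cS_1\,,\qquad\cS^{-1}_{12}=-\cS_{12}+2\,\cS_1\cS_2\,,\nonumber\\
\cS^{-1}_{123}&=-\cS_{123}+2\,(\cS_{12}\cS_3+\cS_{13}\cS_2+\cS_{23}\cS_1)-6\,\cS_1\cS_2\cS_3\,.
\end{align}
The universal functions have all been calculated, and references are given in Table~\ref{tab:n3lo}.
The process-dependent input consists of the same amplitudes that enter a slicing calculation.

\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Contribution & Collinear & Soft\\
\hline
Three partons, tree level & \cite{DelDuca:2019ggv} & \cite{Catani:2019nqv,DelDuca:2022noh}\\
Two partons, one loop & \cite{CzakonSapeta} & \cite{Zhu:2020ftr,Czakon:2022dwk}\\
One parton, two loops & \cite{Duhr:2014nda} & \cite{Li:2013lsa,Duhr:2013msa}\\
\hline
Integrated counterterm & \cite{Ebert:2020yqt,Luo:2020epw} & \cite{Li:2016ctv}\\
\hline
\end{tabular}
\end{center}
\caption{Universal ingredients at N$^3$LO. The unintegrated functions are needed in the kinematics with two
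incoming partons.}
\label{tab:n3lo}
\end{table}

\subsection{Comparison with Refs.~\protect\cite{CES,diphoton}}

Ref.~\cite{CES} judges the cost of a calculation by the size of the above-cut contribution. At N$^k$LO this grows
as $\ln^{2k}\epsilon_T$, where $\epsilon_T=\qc/Q$. Up to logarithms, the slicing error is of order $\epsilon_T^2$ for
inclusive processes and at best of order $\epsilon_T$ with isolated photons. The error can be sent to zero only by
letting the size of the numerical integral grow without limit.

When Eq.~(\ref{eq:main}) is included, Eq.~(\ref{eq:slicing}) is exact. One may then take $\epsilon_T$ of order one,
so that none of its three terms contains a large logarithm of the cut. Since the integrals converge absolutely,
they can be sampled with finite variance. If a technical lower limit is placed on $\kappa$,
Eq.~(\ref{eq:sum}) shows that the omitted part vanishes as a power of that limit, while the integral of the modulus
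stays bounded as the limit is lowered.

At NNLO the existing local schemes are also exact, and we claim no gain in accuracy over them.
At N$^3$LO our result removes the source of the power correction uncertainty quoted in Ref.~\cite{diphoton}.
It uses the type of sector subtraction already employed in that calculation.

\section{Conclusion}

We have shown that the factorization formula behind $q_T$ slicing, when it is written before integration over the
radiated partons, is a local counterterm for colour singlet production. The complete power correction is given by
the convergent integral in Eq.~(\ref{eq:main}). The result holds through N$^3$LO for every process studied in
Ref.~\cite{CES}, including those with isolated photons, for which $q_T$ slicing was found there to offer no
advantage.

The derivation has the status usual for a subtraction scheme, in that it rests on the factorization and
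power-counting properties stated in sections~\ref{sec:gap} and~\ref{sec:sectors}. It does not extend as it stands
to N$^4$LO, where the exchange of two Glauber gluons spoils Eq.~(\ref{eq:gapE}) point by
point~\cite{Gaunt:2014ska,Zeng}.

We have not written a Monte Carlo program for the method. Our bounds establish convergence but do not fix the
constants that determine running times, so the practical saving remains to be measured. The independence of
Eq.~(\ref{eq:slicing}) of the cut, at large values where the numerical errors should be small, would provide a
sharp test of an implementation.

\appendix

\section{Glauber exchange at N$^3$LO}
\label{app:glauber}

Collinear factorization with incoming partons can be violated by loop
corrections~\cite{Catani:2011st,Cieri:2024ytf}. If one of the sets $A$ and $B$ is empty there is only one coloured
particle on that side of the gap. Its effect is then that of the incoming Wilson line included in the definition
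of the collinear function. A violation of Eq.~(\ref{eq:gapE}) therefore requires a loop, and a radiated parton on
each side of the gap. Through N$^3$LO the only such contribution is the interference of the one-loop and tree
amplitudes with two radiated partons.

At one loop the non-factorizing term is a single Glauber exchange across the gap. The integration over the
longitudinal components of the loop momentum puts two propagators on shell~\cite{RothsteinStewart}. The term thus
has the form $iM_G$, where $M_G$ is an integral, with a real measure, of a product of tree amplitudes. Its
contribution to the squared matrix element is,
\begin{equation}
\label{eq:glauber}
2\,{\rm Re}\,(iM_0^*M_G)=-2\,{\rm Im}\,(M_0^*M_G)\,,
\end{equation}
where $M_0$ is the tree amplitude.

For quark-antiquark annihilation, flavour and chirality are conserved separately on the two sides at leading
power. Hard amplitudes that differ in these quantum numbers do not interfere, and each enters
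Eq.~(\ref{eq:glauber}) only through its squared modulus, which depends on $\Phi_B$ alone. For $gg\to H$ there is
a single hard coefficient and the same is true.

The remaining factor is made of QCD tree amplitudes, with colour sums that are real in a colour-flow basis.
A reflection of the parton momenta in a plane containing the beams turns each such helicity amplitude into its
complex conjugate, up to phases that cancel in $M_0^*M_G$. Eq.~(\ref{eq:glauber}) is therefore odd under the
reflection, and it vanishes in the average used to define $\cE$. By parity, this average also replaces the
collinear function for a quark of definite chirality by the unpolarized function of Eq.~(\ref{eq:Pa}).

A loop-induced $gg$ channel in a quark-initiated process first appears at NNLO. It is included in
Eq.~(\ref{eq:ct}) as the term $i=j=g$. At N$^3$LO it involves at most one radiated parton, so that no Glauber
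term arises.

\section{Linear term in diphoton production}
\label{app:photon}

Consider $q(p_a)\,g(p_b)\to\gamma(p_1)\,\gamma(p_2)\,q(k)$. In this appendix $a=2p_a\cdot k$, $b=2p_b\cdot k$,
$a_l=2p_a\cdot p_l$ and $c_l=2k\cdot p_l$. Crossing the three-photon matrix element of Ref.~\cite{Berends} gives,
\begin{equation}
|M|^2=H\,\frac{2g^2T_R}{\beta}\;
\frac{a\,\big[\sum_{l=1,2}a_lc_l(a_l^2+c_l^2)+\hat s\,b\,(\hat s^2+b^2)\big]}{a_1a_2c_1c_2\,\hat s\,b}\,,
\end{equation}
where $H=2e^4e_q^4\beta/N_c$ is the Born matrix element.

When the quark is energetic and collinear to a beam, the correction of relative order $k_T$ is linear in
$\vec k_T$. It vanishes on averaging over the azimuth, provided that the fiducial cuts are applied to $\Phi_B$.
The term we seek therefore comes from soft quarks, for which
\begin{equation}
\cE-\cC=Hf_qf_g\,\frac{2g^2T_R}{\beta}\,U\,,\qquad
U=\frac{a\,(a_1^3c_1+a_2^3c_2+\hat s^3b)}{a_1a_2c_1c_2\,\hat s\,b}-\frac\beta b\,.
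\end{equation}
The last term of $U$ is the counterterm.

Let the photons have rapidities $\pm\eta$ and azimuths $0$ and $\pi$, so that $Q=2p_T\cosh\eta$ and
$\beta=2\cosh2\eta$. In the soft limit $c_1+c_2=a+b$, and partial fractioning gives,
\begin{equation}
\label{eq:U}
Qk_T\,U=\sum_\pm\left\{\frac{1}{\cosh(y\mp\eta)\mp\cos\phi}
\left[\frac{4\cosh^3\eta}{1+e^{2y}}+\frac{e^{\pm3\eta-2y}}{2}\right]-e^{\pm2\eta-y}\right\}.
\end{equation}
Isolation removes a small disc around each photon, whose radius $r_0$ is given by
\begin{equation}
r_0^2=2(1-\cos R)\Big(\frac{k_T}{\epsilon_\gamma p_T}\Big)^{1/n}\,.
\end{equation}
Near a photon the integrand varies as the inverse square of the distance. Since the angular average of
$-\ln|\cos\psi|$ is $\ln2$, the disc may be replaced for $r_0\to0$ by the strip $|v|<r_0/2$, where $v=y\mp\eta$.
The average over $\phi$ then turns the first factor in Eq.~(\ref{eq:U}) into $1/|\sinh v|$.

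For the first term in the square bracket we substitute $y\to-y$ in the contribution of the second photon, and use
$(1+e^{2y})^{-1}+(1+e^{-2y})^{-1}=1$. The result is,
\begin{equation}
4\cosh^3\eta\int_{|v|>r_0/2}\frac{dv}{|\sinh v|}=4\cosh^3\eta\;\ln\frac{16}{r_0^2}\,.
\end{equation}
The second term combines with the counterterm to give,
\begin{align}
\cosh\eta\int_{|v|>r_0/2}dv\left[\frac{e^{-2v}}{|\sinh v|}-2e^{-v}\right]
&=\cosh\eta\int_{r_0/2}^\infty dv\left[\frac2{\sinh v}-4e^{-v}\right]\nonumber\\
&=\cosh\eta\left[\ln\frac{16}{r_0^2}-4\right].
\end{align}
Adding the two, and using $4\cosh^2\eta=\beta+2$ and $[dk]=k_Tdk_T\,dy\,d\phi/(16\pi^3)$, we have
\begin{equation}
\Delta\sigma_{qg}=\int d\sigma_B^{qg}\;\frac{\alpha_sT_R}{2\pi\beta\,p_T}\int_0^{\qc}dk_T
\left[(\beta+3)\ln\frac{16}{r_0^2}-4\right].
\end{equation}
The integral over $k_T$ yields Eq.~(\ref{eq:linear}).

\end{document}
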